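# Short proofs for listing the facets and faces of polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrooznia, Brenner, Merino, Mütze, Rieck and Verciani proved that every $B$-permutahedron has a facet-Hamiltonian cycle, and that the face lattices of eight families of polytopes have Hamiltonian cover graphs. We give short proofs of both results. The first follows from a recursion on signed words that tracks only the two ends of a walk. The second follows from a single hyperplane sweep, which also extends it to all simple and all simplicial polytopes.

## 1. Introduction

A cycle in the skeleton of a polytope is *facet-Hamiltonian* if its intersection with every facet is nonempty and connected. Akitaya, Cardinal, Felsner, Kleist and Lauff [1] introduced these cycles and constructed them in permutahedra. They conjectured the following statement, which was proved by Behrooznia et al. [2, Theorem 11].

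**Theorem 1.** *For every $n\ge2$, the $n$-dimensional $B$-permutahedron has a facet-Hamiltonian cycle.*

The other main result of [2] concerns the cover graph $\mathcal G(P)$ of the face lattice of a polytope $P$, including the faces $\emptyset$ and $P$. Its authors conjecture that $\mathcal G(P)$ is Hamiltonian whenever $\dim P\ge1$. They prove this for eight families:

- hypercubes, permutahedra, $B$-permutahedra, associahedra and graph associahedra of chordal graphs, all of which are simple;
- cyclic polytopes, which are simplicial;
- 3-dimensional polytopes and quotientopes.

The following theorem contains all eight cases.

**Theorem 2.** *Let $P$ be a polytope of dimension at least 1 that is simple, simplicial, 3-dimensional, or a quotientope. Then $\mathcal G(P)$ has a Hamiltonian cycle.*

### Previous proofs and what is new

To my knowledge, the proofs in [2] are the only previous ones.

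For Theorem 1, that paper uses a reduction from [1] to *rhombic strips*, which are certain plane spanning subgraphs of the cover graph of the cube's face lattice. It builds a strip by stacking and mirroring parts of three copies of a smaller one. The induction maintains a plane drawing, an $x$-monotone Hamiltonian path, two boundary chains, and a partition of the edges into five classes.

Our proof (Section 2) needs neither the reduction nor any of this structure. The new idea is to allow some letters to have a fixed sign, and to fix the signs one at a time. Once all signs are fixed, what remains is the short construction of [1] for the ordinary permutahedron, which we include. The rhombic strip then follows as a corollary.

For face lattices, [2] uses six zigzag constructions, a sublist of the binary reflected Gray code for cyclic polytopes, and a shelling argument in dimension 3. The quotientope case also needs the facial weak order and its congruences. The authors propose shellings as a general strategy, but report that they could not take it beyond dimension 3.

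Section 3 replaces these constructions by one lemma, whose new ingredient is an invariant for the shelling strategy that makes sense in every dimension. Theorem 2 appears to be new for general simple and simplicial polytopes. In particular, it covers graph associahedra of all non-chordal graphs, a case raised in [2].

We do not reprove the loopless algorithms of [2] or its characterization of rhombic strips in dimension 3. Nor do we settle the conjecture for arbitrary polytopes.

## 2. The $B$-permutahedron

### Words and walks

The *letters* are $\pm1,\dots,\pm n$, and we write $\bar a=-a$. A *word* is a sequence of letters with distinct absolute values, and $\varepsilon$ is the empty word. A *signed set* is a nonempty set of letters with distinct absolute values. A word $w_1\cdots w_k$ *shows* the sets $\{w_1,\dots,w_i\}$ for $1\le i\le k$.

A *move* swaps two adjacent letters or negates the last letter. Each move changes exactly one of the sets shown. A *walk* is a sequence of words, each obtained from the previous one by a move.

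We use the standard description of the $B$-permutahedron. Its vertices are the words of length $n$, its edges are the moves, and its facets are the signed sets. A vertex lies on a facet exactly when the word shows the set. In coordinates, with $\mathbf e_{\bar a}=-\mathbf e_a$, the word $w$ is the point $\sum_i(n+1-i)\mathbf e_{w_i}$, and the facet $S$ has outer normal $\sum_{a\in S}\mathbf e_a$. (In [2], words are read in the opposite direction.)

A walk *lists* a family $\mathcal F$ if the sets shown by its words are exactly the members of $\mathcal F$, and each member is shown during a single interval of time. We use three observations.

1. The reversed walk $W^{\mathrm{rev}}$ lists the same family as $W$.

2. Let $aW$ be obtained by putting a new letter $a$ in front of every word of $W$. If $W$ lists $\mathcal F$, then $aW$ lists the family consisting of $\{a\}$ and the sets $\{a\}\cup S$ for $S\in\mathcal F$.

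3. A *slide*, written $ax\rightsquigarrow xa$ or $ax\rightsquigarrow x\bar a$, swaps the first letter step by step to the end and then possibly negates it. The reverse of a slide is also called a slide. During a slide, the shown set of each size changes at most once. Hence a slide joining two walks shows no new sets. It only prolongs the intervals of the sets shown at its two ends.

### The recursion

For a word $su$, split into two possibly empty parts, let $\mathcal F(s,u)$ be the family of signed sets formed from the letters of $s$, their negatives, and the letters of $u$. Thus the letters of $u$ have fixed signs.

Let $\rho$ move the last letter of a word to the front, with $\rho(\varepsilon)=\varepsilon$. Define $\sigma$ by induction on length:
$$
\sigma(\varepsilon)=\varepsilon,\qquad \sigma(at)=\sigma(\sigma(t))\,\bar a ,
$$
where $a$ is a letter. The map $\sigma$ only reorders letters and changes signs.

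**Lemma 3.** *For every word $su$ there is a walk $W(s,u)$ from $su$ to $\sigma(s)\rho(u)$ that lists $\mathcal F(s,u)$.*

*Proof.* We use induction on $2|s|+|u|$. If both parts are empty, take the walk consisting of the empty word.

Suppose $s=at$ for a letter $a$. Take
$$
atu\ \xrightarrow{\ aW(t,u)\ }\ a\,\sigma(t)\rho(u)\ \rightsquigarrow\ \sigma(t)\rho(u)\,\bar a\ \xrightarrow{\ W(\sigma(t),\,\rho(u)\bar a)\ }\ \sigma(\sigma(t))\,\bar a\,\rho(u).
$$
The two recursive calls lower $2|s|+|u|$ by 2 and by 1, and the final word is $\sigma(s)\rho(u)$. The first part lists the members of $\mathcal F(s,u)$ that contain $a$. The last part lists those that do not. By observation 3, the whole walk lists $\mathcal F(s,u)$.

Now suppose $s=\varepsilon$ and $u=xa$ for a letter $a$. Here we use the construction of [1]. The walk $W=W(\varepsilon,x)$ shows only subsets of the letters of $x$, so it uses only swaps. Appending $a$ to all its words therefore gives a walk $Wa$. Take
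$$
xa\ \xrightarrow{\ Wa\ }\ \rho(x)\,a\ \rightsquigarrow\ a\,\rho(x)\ \xrightarrow{\ (aW)^{\mathrm{rev}}\ }\ ax=\rho(u).
$$
The set of all letters of $u$ is shown throughout. Of the other members of $\mathcal F(\varepsilon,u)$, the first part lists those without $a$, and the last part lists those with $a$. Observation 3 again finishes the argument. ∎

The word $\sigma(s)$ does not depend on $u$, and this lets us close the cycle.

*Proof of Theorem 1.* Put $s=23\cdots n$, and take the closed walk
$$
1s\ \xrightarrow{\ 1W(s,\varepsilon)\ }\ 1\,\sigma(s)\ \rightsquigarrow\ \sigma(s)\,\bar1\ \xrightarrow{\ W(s,\bar1)^{\mathrm{rev}}\ }\ s\,\bar1\ \rightsquigarrow\ 1s .
$$
Its first part lists the signed sets that contain $1$, and its third part lists all other signed sets. By observation 3, each facet is visited during exactly one cyclic interval.

It remains to check that the walk is a cycle. It has at least $2n\ge4$ different words, since every letter occurs in first position. Suppose a word $w$ occurs twice, so that its two occurrences cut the walk into two arcs. One arc contains a word beginning with $\bar w_1$, and that word shows none of the sets shown by $w$. All sets shown by $w$ must therefore be shown throughout the other arc. This is impossible, because the first move of that arc changes one of them. ∎

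**Example.** For $n=3$ we obtain the following cycle of length $26$. The inner words of the two closing slides are in parentheses.
$$
\begin{gathered}
123,\ 12\bar3,\ 1\bar32,\ 1\bar3\bar2,\ 1\bar2\bar3,\ 1\bar23,\ 13\bar2,\ (31\bar2,\ 3\bar21),\\
3\bar2\bar1,\ 3\bar1\bar2,\ \bar13\bar2,\ \bar1\bar23,\ \bar2\bar13,\ \bar2\bar1\bar3,\ \bar2\bar3\bar1,\ \bar3\bar2\bar1,\\
\bar3\bar1\bar2,\ \bar3\bar12,\ \bar32\bar1,\ 2\bar3\bar1,\ 2\bar1\bar3,\ 2\bar13,\ 23\bar1,\ (231,\ 213).
\end{gathered}
$$

### Recovering the rhombic strip

A *rhombic strip* is a spanning subgraph of $\mathcal G(P)$ drawn without crossings on the sphere, with latitude given by rank, in which every region is a *diamond*: a 4-cycle spanning three consecutive ranks. The correspondence from [1] turns our cycle into a strip, which recovers [2, Theorem 7].

**Corollary 4.** *For every $n\ge1$, the face lattice of the $n$-cube has a rhombic strip.*

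*Proof.* For $n=1$ the cover graph is itself a diamond, so let $n\ge2$. A signed set specifies a nontrivial face of $[-1,1]^n$ by fixing some coordinates to $\pm1$. In this way, words of length $n$ correspond to maximal chains of faces.

Regard time along the cycle as longitude. Put each nontrivial face at the middle of its time interval, and put the two trivial faces at the poles. Draw the chain of each word as a polygonal path between the poles. Each move pushes one point of this path forward to the next face of the same rank, sweeping out a diamond. In one period the path goes once around the sphere, so these diamonds tile it.

No cover relation $S\subset T$ is drawn twice. Indeed, the intervals of $S$ and $T$ both avoid that of $-S$, so their intersection is connected. ∎

## 3. Face lattices

Let $\dim P\ge1$, and fix a linear height function with distinct values on the vertices of $P$. The words *vertex* and *edge* will always refer to $P$, while a *path* is a path in $\mathcal G(P)$, viewed as a sequence of faces.

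An edge at a vertex $v$ is an *up-edge* or a *down-edge* according as its other end is higher or lower than $v$. Let $D(v)$ be the set of faces whose highest vertex is $v$. These sets partition the nonempty faces. We use two basic facts (see [9]).

- **(F1)** A face containing $v$ and a lower vertex contains a down-edge at $v$. The same holds for higher vertices and up-edges.
- **(F2)** The faces containing $v$ form the face lattice of the vertex figure at $v$. In particular, they are determined by their sets of edges at $v$, and are ordered by inclusion of these sets.

### The sweep

Let $E$ be a nonempty set of edges occurring on a path $W$. We say that $W$ *drains* $E$ if $E$ can be linearly ordered so that

- its last member is the last face of $W$, and
- every other member is immediately followed on $W$ by a 2-face containing a later member of $E$.

A *local path* at $v$ is a path that starts at $v$, consists of exactly the faces in $D(v)$, and drains the set of down-edges at $v$.

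**Lemma 5.** *Suppose that every vertex except the lowest has a local path. Suppose also that whenever a 2-face contains both an up-edge at $v$ and a down-edge $e$ at $v$, some local path at $v$ ends in $e$. Then $\mathcal G(P)$ has a Hamiltonian cycle.*

*Proof.* Number the vertices $v_1,\dots,v_m$ from highest to lowest. Let $E_i$ be the set of edges with exactly one end in $\{v_1,\dots,v_i\}$. For $1\le i<m$ we construct a path $W_i$ that starts at $v_1$, consists of the faces in $D(v_1)\cup\dots\cup D(v_i)$, and drains $E_i$.

This suffices. The path $W_{m-1}$ misses only $v_m$ and $\emptyset$, and it ends in an edge at $v_m$. So $W_{m-1},v_m,\emptyset$ is a Hamiltonian cycle.

Let $W_1$ be a local path at $v_1$. Now let $1<i<m$ and $v=v_i$. We obtain $E_i$ from $E_{i-1}$ by removing the up-edges at $v$ and adding the down-edges at $v$. Call the edges in $E_{i-1}\cap E_i$ *persistent*. Each of them has an end below $v$.

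Let $u$ be the last up-edge at $v$ in the order on $E_{i-1}$. Obtain $W_i$ from $W_{i-1}$ as follows.

- **(a)** If $u$ is the last face of $W_{i-1}$, append any local path at $v$.
- **(b)** Otherwise $u$ is followed by a 2-face $f$ containing a later edge $e'$. By the choice of $u$, the edge $e'$ is persistent. By (F1), $f$ contains a down-edge $e$ at $v$. Between $u$ and $f$, insert a local path from $v$ to $e$.

In both cases $W_i$ is a path on the required faces. Order $E_i$ by replacing $u$ with the down-edges at $v$, in the order belonging to the local path, and deleting the other up-edges at $v$.

The last member of $E_i$ is the last face of $W_i$: in case (a) it ends the local path, and in case (b) it is unchanged. The down-edges at $v$ satisfy the draining condition because of the local path and, in case (b), because $e$ is followed by $f\supset e'$.

Finally, let $p$ be a persistent edge that is not last. It is followed by the same 2-face $g$ as before, and $g$ contains an edge $q$ that came after $p$ in the old order. If $q$ is persistent, we are done. Otherwise $q$ is an up-edge at $v$, so $p$ preceded $u$. The face $g$ contains both $v$ and the lower end of $p$. By (F1) it contains a down-edge at $v$, and this edge comes after $p$ in the new order. ∎

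It remains to supply the local paths.

### Simple and simplicial polytopes

Call a vertex $v$ *Boolean* if every set of down-edges at $v$ is the set of edges at $v$ of some face containing $v$.

**Lemma 6.** *If $v$ is Boolean, then every down-edge $e$ at $v$ is the end of a local path at $v$.*

*Proof.* Number the down-edges $1,\dots,k$, with $e$ last. By (F1) and (F2), $D(v)$ is an interval of the face lattice isomorphic to the lattice of subsets of $\{1,\dots,k\}$.

Traverse it by the binary reflected Gray code $\Gamma_k$ [4]. Here $\Gamma_0=(\emptyset)$, and $\Gamma_j$ consists of $\Gamma_{j-1}$ followed by its reversal with $j$ added to every set. Thus $\Gamma_j$ ends in $\{j\}$, and $\Gamma_{j+1}$ continues with $\{j,j+1\}$. So $\Gamma_k$ runs from $v$ to $e$, and each edge $j<k$ is followed by a 2-face containing edge $j+1$. ∎

In a simple polytope every vertex figure is a simplex, so every vertex is Boolean. Lemmas 5 and 6 therefore prove Theorem 2 for simple polytopes. Polarity reverses the face lattice and preserves its cover graph, which gives the simplicial case.

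### Three-dimensional polytopes

Here each vertex figure is a convex polygon. The down-edges at $v$ correspond to its vertices on one side of a line, so they are consecutive around $v$. Call them $e_1,\dots,e_k$ in this order, and let $f_j$ be the 2-face between $e_j$ and $e_{j+1}$.

If $v$ is neither highest nor lowest, then
$$
v,\ e_1,\ f_1,\ e_2,\ \dots,\ f_{k-1},\ e_k
$$
is a local path. Reversing the numbering gives one that ends in $e_1$. Only $e_1$ and $e_k$ can share a 2-face with an up-edge at $v$.

If $v$ is highest, then $D(v)$ also contains $P$ and the 2-face $f_k$ between $e_k$ and $e_1$. A local path is
$$
v,\ e_1,\ f_k,\ P,\ f_1,\ e_2,\ \dots,\ f_{k-1},\ e_k .
$$
So Lemma 5 applies.

*Remark.* In [2] this case is stated more generally for the poset of cells of a 2-connected plane graph. Our argument gives this too, with an $st$-numbering [5] as the height function. Such a numbering exists for every 2-connected graph. Its highest and lowest vertices are adjacent, and every other vertex has both a higher and a lower neighbour. In a plane graph, each face is then bounded by two monotone paths, and the down-edges at each vertex are consecutive [8]. These properties are all that Lemma 5 and the two paths above require.

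### Quotientopes

The weak order on permutations is the lattice in which $\beta\lessdot\alpha$ when $\beta$ arises from $\alpha$ by swapping two adjacent entries that are in decreasing order. To a permutation $\pi$ belongs the chamber
$$
C_\pi=\{x\in\mathbb R^n: x_{\pi_1}\le\dots\le x_{\pi_n}\},
$$
whose facets we call *walls*.

Let $\equiv$ be a lattice congruence of the weak order, that is, an equivalence relation compatible with meets and joins. Its *quotientope*, constructed by Pilaud and Santos [6], has one vertex $v_X$ for each class $X$, with normal cone $C_X=\bigcup_{\pi\in X}C_\pi$. The edges $v_Xv_Y$ at $v_X$ correspond to the facets $C_X\cap C_Y$ of $C_X$.

Choose a generic height function $\langle c,\cdot\rangle$ with $c_1>\dots>c_n$. The next lemma is essentially due to Reading [7, Theorem 1.1 and Proposition 2.2]. We include a direct proof.

**Lemma 7.** *Every vertex $v_X$ of a quotientope is Boolean.*

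*Proof.* The class $X$ is closed under meets, so it has a least element $\pi$. We first show that for each down-edge $v_Xv_Y$ at $v_X$, the facet $C_X\cap C_Y$ contains a wall of $C_\pi$.

Choose chambers $C_\alpha\subseteq C_X$ and $C_\beta\subseteq C_Y$ that are adjacent across this facet. Since $\langle c,v_X-v_Y\rangle>0$, the vector $c$ lies on the same side as $C_\alpha$. Hence $\beta\lessdot\alpha$.

Put $\gamma=\beta\wedge\pi$. Then $\gamma\equiv\beta\wedge\alpha=\beta$, so $\gamma<\pi$. Choose $\pi'$ with $\gamma\le\pi'\lessdot\pi$. Since $\beta\le\pi'\vee\beta\le\alpha$, we have
$$
\pi'=\pi'\vee\gamma\ \equiv\ \pi'\vee\beta\in\{\beta,\alpha\}.
$$
By minimality of $\pi$ we have $\pi'\notin X$, so $\pi'\in Y$. Thus $C_\pi\cap C_{\pi'}$ is the required wall.

Now let $A$ be any set of down-edges at $v_X$. Choose $z\in C_\pi$ lying on exactly the walls that correspond to $A$. This is possible because any subset of the inequalities defining $C_\pi$ can be made tight while the others are strict.

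Near $z$, the chamber $C_\pi$ equals the intersection of the half-spaces bounded by these walls. Those half-spaces also contain $C_X$, which contains $C_\pi$. Hence $C_X$ and $C_\pi$ agree near $z$, and $z$ lies on exactly the facets of $C_X$ that correspond to $A$. The face maximizing $\langle z,\cdot\rangle$ therefore contains $v_X$ and has $A$ as its set of edges at $v_X$. ∎

Lemmas 5, 6 and 7 give the quotientope case. This completes the proof of Theorem 2. ∎

The sweep in Lemma 5 is the polar form of a Bruggesser–Mani line shelling [3], and the partition of the faces of a simple polytope into Boolean intervals is classical [9, Lecture 8]. Inserting the new faces of a shelling step between two consecutive entries of a path is the device used in [2] in dimension 3. The draining invariant guarantees that a suitable place for the insertion also exists in higher dimensions.
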